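\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\HH}{\mathbb H^3}
\newcommand{\X}{\mathbf X}
\newcommand{\B}{\mathbf B}
\newcommand{\bb}{\mathbf b}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\osc}{osc}

\title{Coupling in the Heisenberg group by a single reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Banerjee, Gordina and Mariano on the rate at which two Brownian motions on the three-dimensional Heisenberg group can be coupled. For arbitrary starting points, the second motion is obtained from the first by an explicit reflection at one hitting time, and all three coordinates meet at that time. The coupling time is a stopping time for each motion, which also shortens the proof of the gradient estimate for harmonic functions.
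\end{abstract}

\maketitle

\section{Introduction}

A coupling of a diffusion started at $x$ with the same diffusion started at $\wt x$ is a realization $(\X,\wt\X)$ of both on one probability space. Its coupling time is
\[
\tau=\inf\{t\ge0:\X_s=\wt\X_s\text{ for all }s\ge t\},
\]
and by Aldous' inequality $\PP(\tau>t)$ bounds the total variation distance between the laws of $\X_t$ and $\wt\X_t$. A coupling is \emph{Markovian} if, given the joint past, each component continues as the diffusion started at its current position.

Brownian motion on the Heisenberg group $\HH$ consists of a planar Brownian motion and its L\'evy area. Markovian couplings with $\tau<\infty$ were found in \cite{BCK,Kendall}. For $x=(\bb,a)$ and $\wt x=(\wt\bb,\wt a)$, Banerjee, Gordina and Mariano \cite[Theorem 3.5]{BGM} obtained a non-Markovian coupling with
\begin{equation}\label{BGM}
\PP(\tau>t)\le C\left(\frac{|\bb-\wt\bb|}{\sqrt t}+\frac{|A|}{t}\right),
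\qquad A=a-\wt a+b_1\wt b_2-b_2\wt b_1,
\end{equation}
for $t\ge\max\{|\bb-\wt\bb|^2,2|A|\}$, where $C$ is universal. They also showed that the rate $1/t$ for $\bb=\wt\bb$ is beyond the reach of Markovian couplings.

Their construction has two stages. A mirror coupling first joins the planar motions. This creates a heavy-tailed difference of areas, which has to be estimated \cite[Lemmas 3.3 and 3.4]{BGM}. The difference is then removed by repeated attempts on dyadic time intervals, using Karhunen--Lo\`eve expansions as in \cite{BK}. B\'en\'efice \cite{Benefice} extended this scheme to free Carnot groups of step two. The simplest earlier construction we know is that of Luo and Neel \cite{LN}. They replace the second stage by a reflection of the planar path, which is maximal when $\bb=\wt\bb$ and whose rate comes from L\'evy's formula for the law of the area. For general points they keep the first stage and its estimates from \cite{BGM}. Arnaudon, B\'en\'efice, Bonnefont and F\'eral \cite{ABBF} treat all coordinates together by a Legendre expansion, but only at one prescribed time. Their bound gives \eqref{BGM} once it is combined with the general existence theorem for maximal couplings \cite{SS}.

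We prove \eqref{BGM} in one stage, with $C=3$ and for all $t>0$. The two motions share their first coordinate. Given that coordinate, they meet when two linear conditions on the remaining noise hold. We reflect the noise in a way that makes the first condition automatic, and the second then says that a time-changed real Brownian motion has reached $1/2$. There is no intermediate difference of areas to estimate and no iteration. We need neither the law of the area nor an existence theorem for couplings.

Several ingredients come from earlier work. Sharing one coordinate, conditioning on it, and finishing with a negative moment of a sum of squared Gaussians are ideas of \cite{BGM}. Reflecting the whole past at a hitting time, by a map known only at that time, is the idea of \cite{LN}. Their map is an isometry of the plane, while ours is an isometry of the space $L^2$ that indexes the noise. Solving all the meeting conditions at once was done for a fixed time in \cite{ABBF}, and for kinetic Langevin chains by minimum-energy controls in \cite{BCS}. The part of the path that we reflect is a generalized Brownian bridge \cite{SY}, and the orthogonality we exploit underlies the filtration of Brownian bridges of Jeulin and Yor \cite{JY}. Our proofs use no result from these papers.

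Section~\ref{s:prelim} fixes notation and normalizes the starting points. Section~\ref{s:coupling} proves the main result, Theorem~\ref{main}. Section~\ref{s:gradient}, which is not needed for that proof, recovers the exit time and gradient estimates of \cite{BGM}.

\section{Preliminaries}\label{s:prelim}

\subsection{The Heisenberg group}
We use the conventions of \cite{BGM}. The group $\HH$ is $\mathbb R^2\times\mathbb R$ with the product
\[
(\bb,a)\star(\bb',a')=(\bb+\bb',\ a+a'+b_1b_2'-b_2b_1').
\]
Let $\B=(B_1,B_2)$ be a standard planar Brownian motion, started at $0$. The Brownian motion on $\HH$ started at $x$ and driven by $\B$ is
\[
\X_t=x\star(\B(t),L_t),\qquad
L_t=\int_0^t(B_1\,dB_2-B_2\,dB_1)=2\int_0^tB_1\,dB_2-B_1(t)B_2(t).
\]
Left translations, and rotations of the factor $\mathbb R^2$, carry such processes to processes of the same kind. Since $x^{-1}\star\wt x=(\wt\bb-\bb,-A)$, it suffices to construct couplings from
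\begin{equation}\label{normal}
x=(0,0,0),\qquad \wt x=(0,\beta,\alpha),\qquad\text{where }\beta=|\bb-\wt\bb|,\quad \alpha=-A.
\end{equation}

\subsection{Stochastic integrals}\label{s:integrals}
Write $\langle f,g\rangle_t=\int_0^tfg\,ds$ and $\|f\|_t^2=\langle f,f\rangle_t$. We use two standard facts about the integrals $\int_0^tf\,dB_2$, where $f$ is an affine function of $B_1$. First, given $B_1$ they are Wiener integrals, so they are jointly centered Gaussian, with covariances given by the $L^2$ inner product. Second, they are limits in probability of left Riemann sums, locally uniformly in $t$. They are therefore determined by the path of $\B$, without reference to a filtration. All filtrations below are augmented in the usual way.

\section{Coupling results}\label{s:coupling}

If $x=\wt x$, identical paths give $\tau=0$. We therefore assume \eqref{normal} with $(\alpha,\beta)\ne(0,0)$. Suppose that $\X$ and $\wt\X$ are driven by $(B_1,B_2)$ and $(B_1,\wt B_2)$. By the formula for $L_t$, we have $\X_t=\wt\X_t$ exactly when
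\[
\int_0^t d(B_2-\wt B_2)=\beta\qquad\text{and}\qquad\int_0^t2B_1\,d(B_2-\wt B_2)=\alpha .
\]
Replace the integrands $1$ and $2B_1$ by
\[
\psi=\alpha-2\beta B_1,\qquad \chi=\frac{\beta+2\alpha B_1}{\alpha^2+\beta^2}.
\]
This linear substitution has determinant $1$, and it gives
\begin{equation}\label{meet}
\X_t=\wt\X_t\quad\Longleftrightarrow\quad
\int_0^t\psi\,d(B_2-\wt B_2)=0\ \text{ and }\ \int_0^t\chi\,d(B_2-\wt B_2)=1 .
\end{equation}

Almost surely $B_1$ is constant on no interval, so $\psi$ and $\chi$ are linearly independent on $[0,t]$ for every $t>0$. Put $c_t=\langle\chi,\psi\rangle_t/\|\psi\|_t^2$, so that $g_t=\chi-c_t\psi$ satisfies $\langle g_t,\psi\rangle_t=0$. Define
\[
N_t=\int_0^tg_t\,dB_2:=\int_0^t\chi\,dB_2-c_t\int_0^t\psi\,dB_2,
\qquad T=\inf\{t>0:N_t=\tfrac12\}.
\]
For $r>0$, change the sign of the noise on $[0,r]$, except for its component along $\psi$:
\begin{equation}\label{reflection}
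B_2^{[r]}(t)=B_2(t)-2B_2(t\wedge r)+2\lambda_r\int_0^{t\wedge r}\psi\,ds,
\qquad \lambda_r=\frac1{\|\psi\|_r^2}\int_0^r\psi\,dB_2 .
\end{equation}
\emph{The coupling is $\wt B_2=B_2^{[T]}$.} When $\beta=0$, for example, it reflects the graph of $B_2$ over $[0,T]$ vertically about its chord.

Write $\B^{[r]}=(B_1,B_2^{[r]})$. Whenever this is a Brownian motion, for fixed or random $r$, taking Riemann sums in \eqref{reflection} gives
\begin{equation}\label{difference}
\int_0^tf\,d\bigl(B_2-B_2^{[r]}\bigr)=2\int_0^{t\wedge r}f\,dB_2-2\lambda_r\langle f,\psi\rangle_{t\wedge r},
\qquad f\in\{\psi,\chi\},
\end{equation}
almost surely for all $t$. We need two lemmas, one for the tail of $T$ and one for the law of $\B^{[T]}$.

\begin{lemma}\label{tail}
Almost surely $0<T<\infty$, and for all $t>0$,
\[
\PP(T>t)=\PP\bigl(|N_t|<\tfrac12\bigr)\le2\left(\frac{2\beta^2}{t}+\frac{\alpha^2}{t^2}\right)^{1/2}.
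\]
\end{lemma}

\begin{proof}
Condition on $B_1$ and put $\kappa_t=\|g_t\|_t^2$. Then $N$ is a continuous centered Gaussian process on $(0,\infty)$. For $s\le t$ the function $g_t-g_s$ is a multiple of $\psi$, so the covariance of $N_s$ and $N_t$ is $\langle g_s,g_t\rangle_s=\kappa_s$. In particular $\kappa$ is nondecreasing. It is also continuous, and $\kappa_t\le\|\chi\|_t^2\to0$ as $t\downarrow0$. Thus $N$ has the law of a standard Brownian motion run with the clock $\kappa$. Hence $T>0$, and the reflection principle gives
\begin{equation}\label{conditional}
\PP(T>t\mid B_1)=\PP\bigl(|N_t|<\tfrac12\mid B_1\bigr)\le(2\pi\kappa_t)^{-1/2}.
\end{equation}

The Gram determinant of $(\psi,\chi)$ on $[0,t]$ equals that of $(1,2B_1)$. That is,
\[
\kappa_t\|\psi\|_t^2=4D_t,\qquad D_t=t\int_0^tB_1^2\,ds-\Bigl(\int_0^tB_1\,ds\Bigr)^2 .
\]
For $k=1,2,3$, the variables
\[
G_k=k\pi\int_0^1\sqrt2\cos(k\pi s)B_1(s)\,ds=-\int_0^1\sqrt2\sin(k\pi s)\,dB_1(s)
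\]
are independent standard Gaussians. Bessel's inequality for the constant $1$ and these three cosines gives $D_1\ge(G_1^2+G_2^2+G_3^2)/(9\pi^2)$. Now $\EE[(G_1^2+G_2^2+G_3^2)^{-1}]=1$, and $D_t$ has the law of $t^3D_1$, so $\EE[D_t^{-1}]\le9\pi^2/t^3$. Also $\EE\|\psi\|_t^2=\alpha^2t+2\beta^2t^2$. By \eqref{conditional} and the Cauchy--Schwarz inequality,
\[
\PP(T>t)\le\EE\,\frac{\|\psi\|_t}{\sqrt{8\pi D_t}}
\le\left(\frac{9\pi}{8}\cdot\frac{\alpha^2t+2\beta^2t^2}{t^3}\right)^{1/2}.
\]
Since $9\pi/8<4$, this proves the bound. Letting $t\to\infty$ gives $T<\infty$.
\end{proof}

\begin{lemma}\label{law}
The process $\B^{[T]}$ is a standard planar Brownian motion.
\end{lemma}

\begin{proof}
Fix $r>0$ and condition on $B_1$. Let $\Pi$ be the orthogonal projection of $L^2(0,\infty)$ onto the functions $f$ supported in $[0,r]$ with $\langle f,\psi\rangle_r=0$. Then \eqref{reflection} reads
\[
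B_2^{[r]}(t)=\int_0^\infty(I-2\Pi)\mathbf 1_{[0,t]}\,dB_2 .
\]
As $I-2\Pi$ is an isometry, $B_2^{[r]}$ is a standard Brownian motion given $B_1$. So $\B^{[r]}$ has the law of $\B$.

Regard $N$ as a functional of the driving path. By \eqref{difference} and $\langle g_t,\psi\rangle_t=0$,
\begin{equation}\label{flip}
N_t(\B^{[r]})=-N_t(\B),\qquad 0<t\le r .
\end{equation}
Let $S$ be the first time $N$ hits $-\frac12$. By the symmetry $B_2\mapsto-B_2$, it has the same law as $T$. Set $T_n=\lceil nT\rceil/n$ and $S_n=\lceil nS\rceil/n$. By \eqref{flip}, the events $\{T_n(\B)=r\}$ and $\{S_n(\B^{[r]})=r\}$ coincide. Hence, for every bounded continuous function $F$ on path space,
\[
\EE F(\B^{[T_n]})=\sum_r\EE\bigl[F(\B^{[r]});\,S_n(\B^{[r]})=r\bigr]
=\sum_r\EE\bigl[F(\B);\,S_n(\B)=r\bigr]=\EE F(\B),
\]
where $r$ runs over $\frac1n,\frac2n,\dots$. The path $\B^{[r]}$ depends continuously on $r>0$, so letting $n\to\infty$ finishes the proof.
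\end{proof}

\begin{theorem}\label{main}
For any distinct points $(b_1,b_2,a)$ and $(\wt b_1,\wt b_2,\wt a)$ of $\HH$, there is a non-Markovian coupling $(\X,\wt\X)$ of the Brownian motions started at these points such that, for all $t>0$,
\[
\PP(\tau>t)\le\frac{3\,|\bb-\wt\bb|}{\sqrt t}+\frac{2\,|a-\wt a+b_1\wt b_2-b_2\wt b_1|}{t}.
\]
Moreover, $\tau$ is a stopping time for the filtration of $\X$, and also for the filtration of $\wt\X$.
\end{theorem}

\begin{proof}
Assume \eqref{normal}. By Lemma~\ref{law} we may drive $\X$ by $\B$ and $\wt\X$ by $\B^{[T]}$. For $r=T$ and $t\ge T$, the right side of \eqref{difference} equals $0$ when $f=\psi$, and equals $2N_T=1$ when $f=\chi$. By \eqref{meet}, $\X_t=\wt\X_t$ for all $t\ge T$. The bound now follows from Lemma~\ref{tail}.

It remains to check the two qualitative assertions. For $0<t<T$, \eqref{difference} gives $\int_0^tg_t\,d(B_2-\wt B_2)=2N_t<1$, whereas a meeting at time $t$ would make this integral $1$. So $\tau=T$. Identity \eqref{flip} now holds for $r=T$ as well, so $\tau=T(\B)=S(\B^{[T]})$ is a stopping time for each motion.

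If the coupling were Markovian, $B_2$ and $\wt B_2$ would be martingales in the joint filtration. Then $(B_2+\wt B_2)(t\wedge T)=2\lambda_T\int_0^{t\wedge T}\psi\,ds$ would be a continuous martingale of finite variation, forcing $\lambda_T=0$. But given $B_1$, the variable $\lambda_r\|\psi\|_r$ is a standard Gaussian independent of $(N_t)_{t\le r}$, because $\langle g_t,\psi\rangle_t=0$. So $\lambda_{T_n}\|\psi\|_{T_n}$ is a standard Gaussian, and so is its limit $\lambda_T\|\psi\|_T$. This is a contradiction.
\end{proof}

\begin{remark}
By Aldous' inequality, the bound in Theorem~\ref{main} also holds for the total variation distance between the laws of $\X_t$ and $\wt\X_t$. This is the upper bound of \cite[Theorem 3.6]{BGM}. The lower bounds in that theorem do not involve a coupling.
\end{remark}

\begin{remark}\label{optimal}
Among couplings from \eqref{normal} that share $B_1$, ours is the fastest at every time. Indeed, take any such coupling and let $\wt N=N(B_1,\wt B_2)$. By \eqref{meet}, $\X_t=\wt\X_t$ implies $N_t-\wt N_t=1$. Therefore
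\[
\PP(\X_t\ne\wt\X_t)\ge\PP\bigl(N_t<\tfrac12\bigr)-\PP\bigl(\wt N_t<-\tfrac12\bigr)
=\PP\bigl(|N_t|<\tfrac12\bigr)=\PP(T>t).
\]
\end{remark}

\section{Gradient estimates}\label{s:gradient}

Cranston's method \cite{Cranston} bounds the gradient of a harmonic function through the probability that a coupled pair leaves a ball before meeting. In \cite[Section 4]{BGM} this estimate is delicate, because the coupling time there is not a stopping time for the driving Brownian motion. For our coupling, optional stopping suffices.

Let $\rho(x,\wt x)=(|\bb-\wt\bb|^2+|A|)^{1/2}$, which is invariant under left translations and rotations, and let $U(x,\delta)=\{y:\rho(x,y)<\delta\}$. The group law gives
\begin{equation}\label{triangle}
\rho(x,z)^2\le\rho(x,y)^2+3\rho(x,y)\rho(y,z)+\rho(y,z)^2 .
\end{equation}

\begin{lemma}\label{exit}
Let $\X$ be a Brownian motion on $\HH$ started at $x$, and let $\eta$ be its exit time from $U(x,r)$. Then $\PP(\eta\le\theta)\le4\,\EE\theta/r^2$ for every bounded stopping time $\theta$ of $\X$.
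\end{lemma}

\begin{proof}
Put $p=|\B(\eta\wedge\theta)|^2/r^2$ and $q=|L_{\eta\wedge\theta}|/r^2$. Optional stopping gives $\EE p\le2\,\EE\theta/r^2$. Since $|\B|\le r$ up to time $\eta$, It\^o's isometry gives $\EE q^2\le\EE\theta/r^2$. On $\{\eta\le\theta\}$ we have $p+q=1$, and so $p+q^2\ge3/4$. Now apply Markov's inequality.
\end{proof}

The next statement implies the bound of \cite[Theorem 4.3]{BGM} for our coupling.

\begin{theorem}\label{ball}
Under the coupling of Theorem~\ref{main}, let $\sigma$ and $\wt\sigma$ be the exit times of $\X$ and $\wt\X$ from $U(x,\delta)$. Then
\[
\PP(\tau\ge\sigma\wedge\wt\sigma)\le200\,\rho(x,\wt x)/\delta .
\]
\end{theorem}

\begin{proof}
Write $\rho=\rho(x,\wt x)$, so that $\rho^2=\beta^2+|\alpha|$. We may assume $\rho\le\delta/4$. By \eqref{triangle}, both $U(x,\delta/2)$ and $U(\wt x,\delta/2)$ then lie in $U(x,\delta)$.

We have $\PP(\tau>t)\le3\rho/\sqrt t$ for all $t>0$. This follows from Lemma~\ref{tail} when $t\ge\rho^2$, and is trivial otherwise. Integrating, we get $\EE\theta\le6\rho\delta$ for $\theta=\tau\wedge\delta^2$. Apply Lemma~\ref{exit} with $r=\delta/2$ to each motion in its own filtration:
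\[
\PP(\tau\ge\sigma\wedge\wt\sigma)\le\PP(\tau>\delta^2)+2\cdot\frac{16\,\EE\theta}{\delta^2}
\le\frac{3\rho}{\delta}+\frac{192\rho}{\delta}.\qedhere
\]
\end{proof}

In the coordinates $(b_1,b_2,a)$, let $\mathcal X=\partial_{b_1}-b_2\partial_a$ and $\mathcal Y=\partial_{b_2}+b_1\partial_a$. The generator of $\X$ is $\frac12\Delta_{\mathcal H}=\frac12(\mathcal X^2+\mathcal Y^2)$, and the horizontal gradient is $\nabla_{\mathcal H}u=(\mathcal Xu,\mathcal Yu)$.

\begin{corollary}
Let $U=U(x,\delta)$, and let $u\in C(\overline U)\cap C^2(U)$ satisfy $\Delta_{\mathcal H}u=0$. Write $\osc_Uu=\sup_Uu-\inf_Uu$. Then for all $\wt x\in U$,
\[
|u(x)-u(\wt x)|\le\frac{200\,\rho(x,\wt x)}{\delta}\osc_Uu,
\qquad\text{and hence}\qquad
|\nabla_{\mathcal H}u(x)|\le\frac{200}{\delta}\osc_Uu .
\]
\end{corollary}

\begin{proof}
By It\^o's formula and bounded convergence, $u(x)-u(\wt x)=\EE[u(\X_\sigma)-u(\wt\X_{\wt\sigma})]$. The two exit points coincide on $\{\tau<\sigma\wedge\wt\sigma\}$, so Theorem~\ref{ball} gives the first bound. For the second, take $\wt x=x\star(\varepsilon\mathbf v,0)$ with $|\mathbf v|=1$, so that $\rho(x,\wt x)=\varepsilon$, and let $\varepsilon\downarrow0$.
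\end{proof}

Since $\rho$ is comparable to the Carnot--Carath\'eodory distance, this recovers \cite[Theorem 4.4]{BGM}.

\section{Concluding remarks}

The construction of Section~\ref{s:coupling} needs only that the two integrands are linearly independent on each interval $[0,t]$ and that $\kappa_t\to\infty$. If $2B_1(s)$ is replaced by the deterministic function $s$, then \eqref{meet} becomes the meeting condition for two Kolmogorov diffusions $(B,\int B\,ds)$ started at $(0,0)$ and $(\beta,-\alpha)$. By the argument of Remark~\ref{optimal}, formula \eqref{reflection} then gives a maximal coupling of these diffusions, for which an explicit coupling with the optimal order of decay was constructed in \cite{BK}.

On $\HH$ we claim optimality only among couplings that share a coordinate. Luo and Neel \cite{LN} ask for an explicit maximal coupling when $\bb\ne\wt\bb$, and we do not settle that question.

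\end{document}
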